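\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hf}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

\title{Stable behaviour of Epstein zeta functions in odd dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the counterpart of Selberg's central limit theorem for the Epstein zeta function $E$ of any positive definite integral quadratic form in an odd number $n\ge3$ of variables. Near the line $\Rea s=\frac{n-1}2$, where its mean square becomes infinite, $\log E$ is not Brownian. Instead, $E$ rescales to a random multiple of a stable analytic function of index $\frac2{n-1}$; for sums of three squares the stable law is Cauchy's. We deduce the typical size of $E$ on that line, and count its zeros beyond it: unconditionally, for any $0<a<1$,
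\[
\#\Big\{\rho:\ E(\rho)=0,\ \ \Rea\rho>\frac{n-1}2+\frac1{(\log T)^a},\ \ T<\Ima\rho\le2T\Big\}\sim\frac{T(\log T)^a}{4\pi(n-1)} .
\]
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Statistics on zeta functions.}
Let $\tau$ be uniform on $[T,2T]$. Selberg \cite{Sel46} proved that $\log\zeta(\hf+i\tau)/\sqrt{\log\log T}$ tends in law to a standard complex Gaussian. Bourgade \cite{Bou} found the joint law at several points, and Vassaux \cite{Vas} showed that the whole path
\begin{equation}\label{BM}
a\longmapsto\frac{\log\zeta(\hf+(\log T)^{-a}+i\tau)}{\sqrt{\log\log T}},\qquad 0\le a\le1,
\end{equation}
tends to a complex Brownian motion.

This Gaussian picture is also the main tool for zeta functions without an Euler product. In a finite linear combination of $L$-functions, one lognormal term usually dominates the others. This underlies the work of Selberg \cite{Sel92}, Bombieri and Hejhal \cite{BH}, and Hejhal \cite{Hej} on their zeros. For $\delta$ tending to zero at a suitable rate, such a combination has asymptotically $cT/(\delta\sqrt{\log(1/\delta)})$ zeros to the right of $\hf+\delta$, as Lamzouri and Lee proved \cite{LL}. The basic examples come from Epstein zeta functions
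\[
E(s)=\sum_{x\in\mathbb Z^n\setminus\{0\}}Q(x)^{-s},
\]
where $Q$ is a positive definite integral quadratic form. When $n$ is even, $E$ is a finite combination of Euler products.

When $n\ge3$ is odd, this theory does not apply. The function $E$ has a pole at $n/2$ and a functional equation about $n/4$, and its mean square is bounded precisely to the right of $\Rea s=\frac{n-1}2$ (see \cite{Mul}). For value distribution, this last line plays the part of the critical line. The total number of zeros and their mean real part are known \cite{Ste}, but we know of no limit theorem at this line, even for $x_1^2+x_2^2+x_3^2$. We prove one for every such form, and the limit is not Gaussian. For three squares and fixed $0<a<1$ it gives
\begin{equation}\label{cauchy}
\frac{E(1+(\log T)^{-a}+i\tau)}{(\log T)^{a/4}}\ \overset{\rm law}{\longrightarrow}\ V\cdot\mathcal C,
\end{equation}
where $\mathcal C$ has the planar Cauchy density $\frac1{2\pi}(1+|u|^2)^{-3/2}$ and $V>0$ is an independent factor coming from the small primes. The Brownian motion in (\ref{BM}) is thus replaced by a linear drift with tight fluctuations.

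\subsection{Main result.}
From now on $n\ge3$ is odd, $Q$ is fixed, and
\[
w=\frac{n-1}2,\qquad\alpha=\frac1w,\qquad\Hp=\{z:\Rea z>0\}.
\]
Given independent standard complex Gaussians $N_k$, set
\[
W(z)=\Big(\frac2{z+1}\Big)^{\alpha/2}\exp\Big(\sum_{k\ge1}\frac{N_k}{\sqrt k}\Big(\frac{z-1}{z+1}\Big)^k\Big),\qquad z\in\Hp.
\]
Let $W_j$ be copies of $W$, let $\theta_j$ be uniform angles, and let $\Gamma_1<\Gamma_2<\cdots$ be a Poisson process of rate one on $(0,\infty)$, all independent. The limit object is
\[
\cS(z)=\sum_{j\ge1}\Gamma_j^{-1/\alpha}e^{i\theta_j}W_j(z).
\]
Given $(\Gamma_j)$, this series is an $L^2$-bounded martingale in the Bergman space of any relatively compact disc, so it converges locally uniformly almost surely. By the exponential formula for Poisson processes,
\begin{equation}\label{cf}
\E\exp\Big(i\Rea\sum_k\xi_k\cS(z_k)\Big)=\exp\Big(-c_\alpha\E\Big|\sum_k\xi_kW(z_k)\Big|^\alpha\Big),\qquad c_\alpha=\alpha\int_0^\infty\frac{1-J_0(x)}{x^{1+\alpha}}\,dx .
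\end{equation}
So $\cS$ is an isotropic $\alpha$-stable analytic function.

\begin{theorem}\label{main}
Fix $\eps>0$, and let $\delta=\delta(T)\to0$ with $\delta\ge(\log T)^{-1+\eps}$. Then, as $T\to\infty$,
\[
\big(\delta^{\alpha/4}E(w+\delta z+i\tau)\big)_{z\in\Hp}\ \overset{\rm law}{\longrightarrow}\ \big(V^{1/\alpha}\cS(z)\big)_{z\in\Hp}
\]
for the topology of uniform convergence on compact sets. Here $V$ is a positive integrable random variable, independent of $\cS$, whose law depends only on $Q$. It is defined by (\ref{defV}).
\end{theorem}

Since $W(1)=1$ and $c_1=1$, the case $n=3$, $z=1$ is (\ref{cauchy}).

The explanation is that $E$ is an \emph{infinite} combination of quadratic $L$-functions, with weights $d^{-w}$. No fixed term matters. The sum is governed by a few conductors $d=\delta^{-\alpha^2/4+o(1)}$, which vary with $\tau$, and for which the Brownian path of $\log L$ makes a large deviation.

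\begin{remark}
We do not obtain a limit law on the line $\Rea s=w$ itself, only the exponent in Corollary \ref{line}. We expect the scale of such a law to involve the moment of order $\alpha$ of Dirichlet $L$-functions on the critical line, for which no asymptotic formula is known.
\end{remark}

\subsection{Consequences.}
In the next two statements $\delta$ is as in Theorem \ref{main}. Zeros are counted with multiplicity.

\begin{corollary}[Local law of the zeros]\label{local}
The zeros of $z\mapsto E(w+\delta z+i\tau)$ in $\Hp$ converge in law to the zeros of $\cS$. The latter have intensity $\frac{\alpha}{8\pi}x^{-2}\,dx\,dy$ at $x+iy$, and their law is invariant under all conformal automorphisms of $\Hp$.
\end{corollary}

\begin{proof}
Convergence follows from Hurwitz's theorem. A Gaussian computation gives $\E|W(x+iy)|^\alpha=x^{-\alpha^2/4}$, so $\cS(x+iy)$ has the law of $x^{-\alpha/4}\cS(1)$. Hence $\E\log|\cS(x+iy)|=-\frac\alpha4\log x+\mathrm{const}$, and the intensity is $\frac1{2\pi}$ times the Laplacian of this function.

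For the invariance, use the coordinate $\phi=\frac{z-1}{z+1}$ and put $G(\phi)=\sum N_k\phi^k/\sqrt k$. If $m$ is an automorphism of the disc, then $G\circ m-G(m(0))$ has the law of $G$. Weighting the law by $|e^{G(m(0))}|^\alpha$ shifts $G$ by a deterministic analytic function. By (\ref{cf}), $\cS\circ m$ therefore has the law of $\cS$ times a deterministic function without zeros.
\end{proof}

The other two consequences need further arguments, which are given in Section \ref{sec:zeros}.

\begin{corollary}[Number of zeros]\label{count}
The number of zeros $\rho$ of $E$ with $\Rea\rho>w+\delta$ and $T<\Ima\rho\le2T$ is
\[
(1+o(1))\,\frac{T}{4\pi(n-1)\delta}.
\]
\end{corollary}

The constant depends only on the dimension, and the factor $\sqrt{\log(1/\delta)}$ seen for finite combinations has disappeared. The last statement replaces the reflection principle of \cite{Vas}.

\begin{corollary}[Size on the line and horizontal maximum]\label{line}
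In probability,
\[
\frac{\log|E(w+i\tau)|}{\log\log T}\longrightarrow\frac1{2(n-1)},\qquad
\frac{\sup_{\sigma\ge w}\log|E(\sigma+i\tau)|}{\log\log T}\longrightarrow\frac1{2(n-1)} .
\]
\end{corollary}

By contrast, the root mean square of $E(w+i\tau)$ has order $(\log T)^{1/2}$ in every odd dimension.

\subsection{Notations and credits.}
Implied constants, and positive constants $c,C$, may depend on $Q$, on $\eps$ and on fixed points of $\Hp$. The letter $A$ denotes an arbitrarily large constant. We put $\ell=\log(1/\delta)$, and call a quantity \emph{negligible} if it is $O_A(\delta^A)$ for every $A$. Estimates are uniform for $(\log T)^{-1+\eps}\le\delta\le\delta_0$, with $\delta_0$ small. For $f(s)=\sum f(m)m^{-s}$ we write
\[
\|f\|_\sigma^2=\E|f(\sigma+i\tau)|^2,\qquad f^{\le P}(s)=\sum_{m\le P}\frac{f(m)}{m^s},\qquad f(s;X)=\sum_m\frac{f(m)X(m)}{m^s}.
\]
Here $X$ is completely multiplicative and unimodular. It will be either $X_\tau(m)=m^{-i\tau}$, or $\X$, whose values at the primes are independent and uniform on the circle. We use the mean value theorem for Dirichlet polynomials, the P\'olya--Vinogradov inequality, the large sieve and the Siegel--Walfisz theorem, all as in \cite{IK}.

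Several ideas are borrowed. The expansion in quadratic $L$-functions is the interchange of variables in the double Dirichlet series of Siegel and Goldfeld--Hoffstein \cite{GH}. Stable limits for sums of lognormal variables are familiar from Derrida's random energy model \cite{BBM,KK}, and $\cS$ is a LePage series \cite{LWZ}. Section \ref{sec:many} adapts the treatment of products of many bounded functions under limited independence in \cite{GKM}. Lemma \ref{frac} is Heath-Brown's method \cite{HB}. Stable laws of a different origin occur for Epstein zeta functions of random lattices of growing dimension \cite{Sod}, and for $\zeta'/\zeta$ \cite{NN}.

\section{Overview of the proof of Theorem \ref{main}}

\subsection{Expansion in quadratic $L$-functions.}
Put $H(s)=E(s+\frac n2-1)=\sum h(m)m^{-s}$, so that the line of interest is $\Rea s=\hf$. We must study
\[
U_T(z)=\delta^{\alpha/4}H(\hf+\delta z+i\tau).
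\]
Write $Q(x)=\hf x^{\top}\mathsf Ax$, let $\Delta=(-1)^w2\det\mathsf A$, and let $N$ be the product of the primes dividing $\Delta$.

We use Siegel's theorem \cite{Sie,IK}: the number of representations of $m\ge1$ by $Q$ is the $m$th coefficient of a cusp form of weight $n/2$, plus a constant times $m^{n/2-1}$ times the product of the $p$-adic densities of $Q(x)=m$. Let $\mu_p(m)$ be the density of the solutions with $p\nmid x$. The full density is then $\sum_{p^{2e}\mid m}p^{e(2-n)}\mu_p(m/p^{2e})$. The function $\mu_p$ is invariant under squares of units, is bounded by Hensel's lemma, and is not identically zero. For $p\nmid N$, counting points modulo $p$ gives $\mu_p(m)=(1-p^{-2w})(1-(\frac{\Delta m}p)p^{-w})^{-1}$. Therefore
\begin{equation}\label{siegel}
H(s)=H_c(s)+\zeta(2s+n-2)\sum_{m\ge1}\frac{c(m)}{m^s}\sum_{(k,N)=1}\Big(\frac{\Delta m}k\Big)\frac1{k^w},
\end{equation}
where $c(m)$ is a positive constant times $\prod_{p\mid N}\mu_p(m)$. By Hecke's mean square bound for cusp forms, the coefficients of $H_c$ satisfy
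\begin{equation}\label{cusp}
\sum_{M\le m<2M}|h_c(m)|^2\ll M^{2-n/2}\le M^{1/2}.
\end{equation}

Let $F_D$ be the contribution of $k\le D$ to (\ref{siegel}). For $a\mid N^\infty$ and $(b,N)=1$, expand $c(ab)=\sum_\psi c_\psi(a)\psi(b)$ over the real characters $\psi$ modulo $4N$. Writing $k=dj^2$ with $d$ squarefree, we get
\begin{align}
F_D(s)&=\sum_\chi d^{-w}B_\chi(s)L(s,\chi),\label{FD}\\
B_\chi(s)&=\Big(\frac\Delta d\Big)\zeta(2s+n-2)\sum_{a\mid N^\infty}\frac{c_\psi(a)}{a^s}\Big(\frac ad\Big)\sum_{\substack{j^2\le D/d\\(j,N)=1}}\frac1{j^{2w}}\prod_{p\mid j}\Big(1-\frac{\chi(p)}{p^s}\Big).\notag
\end{align}
Here and below, $\chi$ runs over the characters $\psi\cdot(\frac{\cdot}d)$ with $d\le D$ squarefree and coprime to $N$, and $d$ denotes the integer attached to $\chi$. Distinct $\chi$ come from distinct primitive characters. We need two properties of $B_\chi$.

First, its absolute Dirichlet series is bounded at $s=\frac14$, uniformly in $\chi$ and $D$. Thus
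\begin{equation}\label{B1}
B_\chi(s;X)\ll1,\qquad B_\chi(s;X)-B_\chi^{\le P}(s;X)\ll P^{-1/4}\qquad(\Rea s\ge\hf).
\end{equation}

Second, call $\chi$ \emph{basic} if $\psi$ is principal, $d\equiv1\pmod{4N}$ and $d\le\sqrt D$. For such $\chi$, the coefficient $c_\psi(a)$ is the average of $c(ab)$ over $b$. So the sum over $a$ is a fixed product $B_*(s)=\prod_{p\mid N}f_p(p^{-s})$ of nonzero power series with bounded coefficients. The sum over $j$ is $\prod_{p\nmid N}(1-\chi(p)p^{-s-2w})(1-p^{-2w})^{-1}+o(1)$ as $D\to\infty$. Each $f_p$ has finitely many zeros in $|x|\le p^{-1/2}$. Hence, for large $D$, basic $\chi$ and $\hf\le\Rea s\le1$,
\begin{equation}\label{B2}
|B_\chi(s;\X)|\asymp|B_*(s;\X)|,\qquad\Pb(|B_*(s;\X)|<x)\ll x^c .
\end{equation}

\subsection{Finite-dimensional distributions.}
Let $A_0$ be a large constant depending only on $Q$, and set
\[
D=\delta^{-100A_0},\qquad\lambda=\min\big(\delta^{-A_0},(\log T)^{\eps/(8w+40)}\big),\qquad C(s)=H_c^{\le\lambda^8}(s).
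\]
Note that $\log\lambda\asymp\ell$.

Fix $\theta>0$. By Siegel--Walfisz, once $\delta$ is small we have $|\sum_{p\le x}\chi\chi'(p)|\le x\exp(-(\log x)^{1/3})$ for all $\chi\ne\chi'$ and $x\ge\exp(\delta^{-\theta})$. Letting $\theta$ tend to zero slowly, we obtain $y_1=y_1(\delta)\ge\exp(\ell^{10})$, with $\log y_1=\delta^{-o(1)}$, such that
\begin{equation}\label{SW}
\sum_{p>y_1}\chi\chi'(p)p^{-1-u}\quad\text{is negligible for }\chi\ne\chi',\ \Rea u\ge0,\ |u|\le1 .
\end{equation}
This suggests replacing the primes above $y_1$ by independent Gaussians. Let $G_\chi$ be independent centred Gaussian analytic functions on $\Hp$, independent of $\X$, with $\E G_\chi(z)G_\chi(z')=0$ and
\begin{equation}\label{K}
\E G_\chi(z)\overline{G_\chi(z')}=K(z,z')=\sum_{p>y_1}p^{-1-\delta(z+\bar z')}=-\log\big(e^{\gamma_0}\delta(z+\bar z')\log y_1\big)+o(1).
\end{equation}
The last equality follows from the prime number theorem, $\gamma_0$ being Euler's constant. With $s=\hf+\delta z$, define
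\begin{gather*}
b_\chi(z)=B^{\le D}_\chi(s;\X)\prod_{p\le y_1}\Big(1-\frac{\chi(p)\X(p)}{p^s}\Big)^{-1},\qquad t_\chi(z)=\delta^{\alpha/4}d^{-w}b_\chi(z)e^{G_\chi(z)},\\
U^*(z)=\delta^{\alpha/4}C(s;\X)+\sum_\chi t_\chi(z).
\end{gather*}

\begin{proposition}\label{transfer}
Fix $z_1,\dots,z_r\in\Hp$. For every $1$-Lipschitz function $f:\mathbb C^r\to[-1,1]$,
\[
\E f(U_T(z_1),\dots,U_T(z_r))=\E f(U^*(z_1),\dots,U^*(z_r))+O(1/\lambda).
\]
\end{proposition}

\begin{proposition}\label{model}
If $A_0$ is large enough, the following hold.
\begin{enumerate}
\item[(i)] As $\delta\to0$, the finite-dimensional distributions of $U^*$ tend to those of $V^{1/\alpha}\cS$.
\item[(ii)] $\Pb(|\log|U^*(1)||>u)\ll_Au^{-A}$ for $1\le u\le\ell$.
\item[(iii)] $\Pb(|U^*(1)|<\delta^{A_0-2})\ll\delta^2$.
\end{enumerate}
\end{proposition}

These are proved in Sections \ref{sec:moments} and \ref{sec:model}. Together they give the finite-dimensional convergence in Theorem \ref{main}.

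\subsection{Tightness.}
The following bounds give tightness, and will be used again to count zeros.

\begin{lemma}\label{tails}
We have
\begin{align}
\Pb(\log|U_T(1)|>u)&\ll_Au^{-A}&&(u\ge1),\label{up}\\
\Pb(\log|U_T(1)|<-u)&\ll_Au^{-A}&&(1\le u\le\ell),\label{low}\\
\Pb(\log|U_T(1)|<-\ell^2)&\ll_A\delta^2+(\log\log T)^{-A}.\label{floor}
\end{align}
\end{lemma}

\begin{proof}
For $u\le\hf\log\lambda$, transfer (ii) using a test function of Lipschitz constant $O(e^u)$. As $\log\lambda\asymp\ell$, monotonicity gives (\ref{up}) and (\ref{low}) for $u\le\ell$. For $u\ge\ell$, (\ref{up}) follows from $\|H\|_{1/2+\delta}^2\ll1/\delta$, which is part of Lemma \ref{meansq} below. If $\lambda=\delta^{-A_0}$, we get (\ref{floor}) by transferring (iii) with a test function of Lipschitz constant $O(\delta^{2-A_0})$. Otherwise $\ell\gg\log\log T$, and (\ref{low}) suffices.
\end{proof}

Replacing $\delta$ by $\delta\Rea z$ and translating $\tau$, we see that (\ref{up}) and (\ref{low}) hold for $U_T(z)$, locally uniformly in $z$. In particular $\E\log^+|U_T(z)|\ll1$. Since $\log^+|U_T|$ is subharmonic, its supremum on a compact set has bounded expectation. Montel's theorem gives tightness, and Theorem \ref{main} follows.

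\section{Moments of Dirichlet polynomials}\label{sec:moments}

We now prove Proposition \ref{transfer}.

\subsection{Reduction to short Euler products.}

\begin{lemma}\label{meansq}
Let $\hf\le\sigma\le\frac34$ and $\mathcal L=\min(\log T,(\sigma-\hf)^{-1})$. Then $\|H\|_\sigma^2\ll\mathcal L$. For any $1\le D\le(\log T)^{O(1)}$ and $1\le P\le T$,
\[
\|H-H_c^{\le P}-F_D\|_\sigma\ll T^{1/2-\sigma}(\log\log T)^2+P^{-1/4}+D^{-1/8}\mathcal L^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $e_D(m)$ be the part $k>D$ of the inner sum in (\ref{siegel}). We claim that
\begin{equation}\label{tail}
\sum_{m\le M}|e_D(m)|^2\ll MD^{-1/4}.
\end{equation}
This is trivial if $w\ge2$. If $w=1$, then $\Delta<0$, so $(\frac{\Delta m}{\cdot})$ is nonprincipal. By P\'olya--Vinogradov, the terms $k>\max(D,M^{2/3})$ contribute $O(D^{-1/8})$ to each $e_D(m)$. If $D<M^{2/3}$, expand the square of the remaining sum and sum over $m$. The pairs with $kk'$ a square give $O(MD^{-1/2})$. The others give $O(M^{2/3}\log2M)$, again by P\'olya--Vinogradov. This proves (\ref{tail}).

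By Minkowski's inequality, (\ref{tail}) also holds for the coefficients of $H-H_c-F_D$. Taking $D=1$, we get $\sum_{m\le M}h(m)^2\ll M$.

Next we bound $H$ on the line of symmetry. For $s=\frac n4+it$, the functional equation bounds $|E(s)|$ by a constant times $1+|I(s)|+|I^*(\bar s)|$, where
\[
I(s)=\frac1{2\pi i}\int_{(n)}E(s+u)\frac{\Gamma(s+u)}{(2\pi)^u\Gamma(s)}e^{u^2}\frac{du}u
\]
and $I^*$ is the same integral for the dual form, a multiple of an integral form. Expand the Dirichlet series and move the terms $m\le T$ to $\Rea u=\frac18$. Stirling's formula and the mean value theorem give $\|E\|_{n/4}^2\ll T^{n/2-1}$. In other words, $\|H\|_{\sigma'}\ll T^{1/2-\sigma'}$ for $\sigma'=1-\frac n4$.

Take a smooth function $0\le\vartheta\le1$, equal to $1$ on $[0,1]$ and to $0$ beyond $2$, and put $f^\flat(s)=\sum f(m)\vartheta(m/T)m^{-s}$. The Mellin transform $\tilde\vartheta$ decays rapidly and has only a simple pole, at $0$. For $f=H$, $L(\cdot,\chi)$ or $B_\chi L(\cdot,\chi)$, and $\Ima s\asymp T$, a contour shift gives
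\begin{equation}\label{mellin}
f^\flat(s)-f(s)=\frac1{2\pi i}\int_{\Rea(s+u)=\sigma'}f(s+u)T^u\tilde\vartheta(u)\,du+O(T^{-A}).
\end{equation}
Here $\sigma'<\Rea s$, and $\sigma'\ge\frac14$ in the last case. Minkowski's inequality now gives $\|H-H^\flat\|_\sigma\ll T^{1/2-\sigma}$.

Let $\eta=1/\log\log T$. The classical bound $\|L(\cdot,\chi)\|_{1/2}\ll(\log T)^{O(1)}$, (\ref{mellin}) and the mean value theorem give $\|L(\cdot,\chi)\|_{1/2+\eta}\ll\eta^{-1/2}$. As $d^\eta\ll1$, the functional equation gives $\|L(\cdot,\chi)\|_{1/2-\eta}\ll T^\eta\eta^{-1/2}$. Taking $\sigma'=\hf-\eta$ in (\ref{mellin}), we obtain
\begin{equation}\label{Lflat}
\|f-f^\flat\|_\sigma\ll T^{1/2-\sigma}\log\log T\qquad\text{for }f=L(\cdot,\chi)\text{ and }f=B_\chi L(\cdot,\chi).
\end{equation}
Since $\sum_\chi d^{-w}\ll\log\log T$, it remains to bound $H^\flat$ and $(H-H_c^{\le P}-F_D)^\flat$. The mean value theorem, (\ref{cusp}) and (\ref{tail}) give the stated bounds.
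\end{proof}

Return to $D=\delta^{-100A_0}$, fix $z\in\Hp$, and let $s=\hf+\delta z$ and $y=\exp((\log\log T)^2/\delta)$. Define
\[
Y_\chi(z)=\sum_{p^j\le y}\frac{\chi(p)^jX(p)^j}{jp^{js}},\qquad
U(z;X)=\delta^{\alpha/4}\Big(C(s;X)+\sum_\chi d^{-w}B_\chi^{\le D}(s;X)e^{Y_\chi(z)}\Big).
\]
For $X=\X$ we have $\E|Y_\chi|^{2j}\le(Cj\ell)^j$ for all $j\ge1$. By the mean value theorem, the same holds for $X=X_\tau$ when $y^j\le T$.

Let $J=\lceil(\log\log T)^3\rceil$ and $\mathcal E=\sum_{j\le J}Y_\chi^j/j!$. This is a Dirichlet polynomial of length at most $T$, so
\[
\E|L^\flat(s+i\tau,\chi)-\mathcal E(X_\tau)|^2\ll\E|L(s,\chi;\X)-\mathcal E(\X)|^2 .
\]
The right side is negligible. Indeed, $\log L(s,\chi;\X)-Y_\chi$ has $L^8$ norm $O(\delta^{-1/2}y^{-c\delta})$, fixed exponential moments of both logarithms are $\delta^{-O(1)}$, and $e^{Y_\chi}-\mathcal E$ has $L^2$ norm at most $\sum_{j>J}(C\ell/j)^{j/2}$.

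For $X=X_\tau$ we have $|Y_\chi|\le J/10$ outside an event of negligible probability, and then $|e^{Y_\chi}-\mathcal E|\le e^{-J}$. Combining these facts with Lemma \ref{meansq}, (\ref{B1}) and (\ref{Lflat}) gives
\begin{equation}\label{step1}
\Pb\big(|U_T(z)-U(z;X_\tau)|>1/\lambda\big)\ll1/\lambda .
\end{equation}

\subsection{Many characters at once.}\label{sec:many}
We next replace $X_\tau$ by $\X$. There may be far more characters than available moments, so we cannot compare the joint laws of all the $Y_\chi$. We compare them $k$ at a time, and use the fact that few terms are large.

\begin{lemma}\label{TV}
Let $M\ge q$ be even, $\kappa\ge1$ and $0<\eta\le1$. Let $Y,Y'$ be random vectors in $\mathbb R^q$ with $\E|Y|^M,\E|Y'|^M\le(\kappa\sqrt M)^M$, whose mixed moments of order less than $M$ differ by at most $e^{-2M}$. If $Z$ is an independent standard Gaussian vector, the total variation distance between $Y+\eta Z$ and $Y'+\eta Z$ is at most $(C\kappa M/\eta)^q\exp(-c\eta^2M/\kappa^2)$.
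\end{lemma}

\begin{proof}
By Taylor's formula, the characteristic functions of $Y$ and $Y'$ differ by $O(e^{-M})$ for $|\xi|\le\sqrt M/(10\kappa)$. By Fourier inversion, the two smoothed densities differ by at most $(C/\eta)^q\exp(-c\eta^2M/\kappa^2)$. Integrate this over the ball of radius $4\kappa\sqrt M$. Each law gives the complement mass at most $3^{-M}+2^qe^{-M/4}$.
\end{proof}

Let $s_i=\hf+\delta z_i$, and let $Y_\chi^-$ be the part $p\le y_1$ of $Y_\chi$. Attach to $\chi$ the vector with coordinates $B^{\le D}_\chi(s_i;X)$, $Y_\chi(z_i)$ and $Y^-_\chi(z_i)$, for $i\le r$. Attach to an extra index $0$ the vector $(\delta^{\alpha/4}C(s_i;X))_i$, which is $O(\lambda^2)$ by (\ref{cusp}). Put
\[
\eta=\lambda^{-2w-2},\qquad k=2\lceil\lambda^3\rceil,\qquad M=2\lceil\lambda^{4w+20}\rceil,
\]
and perturb every real coordinate by an independent Gaussian of variance $\eta^2$.

We have $y^M=T^{o(1)}$, and $\E(a/b)^{i\tau}\ll\max(a,b)/T$ for integers $a\ne b$. So moments of order at most $M$ of the unperturbed coordinates agree for $X_\tau$ and $\X$ up to $T^{-1+o(1)}$. Lemma \ref{TV}, with $q\ll\lambda^3$ and $\kappa\asymp\lambda^{7/2}$, gives:
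\begin{equation}\label{kwise}
\text{\emph{the two joint laws of any $k$ perturbed vectors are within $e^{-\lambda^4}$ in total variation.}}
\end{equation}

Let $t'_0,t'_\chi\in\mathbb C^r$ be the terms of $(U(z_i;X))_i$ computed from the perturbed vectors, except that we set $t'_\chi=0$ if some perturbed $|Y_\chi^-(z_i)|$ exceeds $\log\lambda$. Let $U'$ be their sum. For both choices of $X$, outside an event of probability $O(1/\lambda)$,
\begin{equation}\label{noise}
U'=(U(z_i;X))_i+O(1/\lambda)\qquad\text{and}\qquad U'\ll\lambda^{2w}.
\end{equation}
To check this, put $m_\chi=\delta^{\alpha/4}d^{-w}\max_i|e^{Y_\chi(z_i)}|$, using the perturbed coordinates. For $X=\X$ we have $\E m_\chi^\alpha\ll1/d$. Also $Y_\chi^-$ is sub-Gaussian with parameter $o(\sqrt\ell)$, so the probability that a term is set to zero is negligible. By (\ref{kwise}), the latter fact and the bound $\E\sum_\chi\min(m_\chi^\alpha,\lambda^3)\ll\ell$ also hold for $X_\tau$. Outside probability $O(1/\lambda)$ we thus have $\sum m_\chi^\alpha\le\lambda^2$, so $\sum m_\chi\le\lambda^{2w}$, and all perturbations are at most $\eta\ell$. This gives (\ref{noise}).

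Now let $|\xi|\le\lambda$. Let $u_0,u_\chi\in[-\pi,\pi)$ represent $\langle\xi,t_0'\rangle,\langle\xi,t'_\chi\rangle$ modulo $2\pi$, and let $\Sigma$ be their sum. Then
\begin{equation}\label{taylor}
\Big|e^{i\langle\xi,U'\rangle}-\sum_{j<k}\frac{(i\Sigma)^j}{j!}\Big|\le\frac{\Sigma^k}{k!}.
\end{equation}
By (\ref{kwise}), the moments of $\Sigma$ of order at most $k$ agree in the two settings up to $(CD)^ke^{-\lambda^4}\le e^{-\lambda}$.

We bound the remainder for $X=\X$. Take distinct $\chi_1,\dots,\chi_b$ with $b\le k$, and points $\tilde z_j$ among the $z_i$. Independence of the $\X(p)$ and (\ref{SW}) give
\[
\E\prod_{j\le b}\big|e^{(Y_{\chi_j}-Y^-_{\chi_j})(\tilde z_j)}\big|^\alpha\ll\exp\Big(\frac{\alpha^2}4\sum_{p>y_1}\Big|\sum_{j\le b}\frac{\chi_j(p)}{p^{1/2+\delta\tilde z_j}}\Big|^2\Big)\le(C\delta^{-\alpha^2/4})^b .
\]
The errors from prime powers are $O(b^3y_1^{-1/2})$ in the exponent. The cutoff bounds the small primes, so $\E\prod_j(\lambda|t'_{\chi_j}|)^\alpha\le\prod_j(C\lambda^2/d_j)$. Moreover $|u_\chi|^e\le\pi^e(\lambda|t'_\chi|)^\alpha$ for every $e\ge1$. Grouping equal indices, the first $k$ moments of $\sum_\chi|u_\chi|/\pi$ are therefore at most those of a Poisson variable $\Pi$ of mean $O(\lambda^2\ell)$. Hence
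\[
\E\Sigma^k/k!\le2^{-k}\E e^{2\pi(1+\Pi)}\le e^{-\lambda}.
\]

By (\ref{taylor}), the two characteristic functions of $U'$ differ by $O(e^{-\lambda})$ for $|\xi|\le\lambda$. Cut $f$ off outside the ball of radius $\lambda^{2w+1}$, and convolve it with a kernel at scale $1/\lambda$ whose Fourier transform is supported in $|\xi|\le\lambda$. This changes its expectations by $O(1/\lambda)$, and the new Fourier transform has $L^1$ norm $\lambda^{O(1)}$. By (\ref{noise}), the expectations of $f((U(z_i;X))_i)$ for $X_\tau$ and $\X$ differ by $O(1/\lambda)$.

It remains to pass from $U(\cdot;\X)$ to $U^*$. Up to an error of negligible $L^2$ norm,
\[
Y_\chi(z)=-\sum_{p\le y_1}\log\Big(1-\frac{\chi(p)\X(p)}{p^s}\Big)+\sum_{p>y_1}\frac{\chi(p)\X(p)}{p^s}.
\]
The last sums, for all $\chi$ and $z_i$, form a sum of independent rotation-invariant vectors in dimension $\delta^{-O(1)}$. Their third absolute moments have negligible sum. By (\ref{SW}), their covariance differs negligibly from that of $(G_\chi(z_i))$. Lindeberg's method thus replaces them by $(G_\chi(z_i))$, with negligible error, in any test function whose first three derivatives are $\delta^{-O(1)}$.

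We obtain such a test function by conditioning on the primes $p\le y_1$, smoothing $f$ at scale $1/\lambda$, and cutting off smoothly where one of the sums above exceeds $C\ell$. For large $C$, the cutoff affects an event of probability $O(1/\lambda)$. With (\ref{step1}), this proves Proposition \ref{transfer}. \qed

\section{The contribution of the largest terms}\label{sec:model}

We now prove Proposition \ref{model}.

\subsection{The intensity.}
Write $b_\chi=b_\chi(1)$, omitting any $\chi$ for which $B_\chi^{\le D}$ vanishes identically. Let $v=K(1,1)$ and $L=\ell-v$. By (\ref{K}), $L=\log(2e^{\gamma_0}\log y_1)+o(1)$, so $L\to\infty$ and $L=o(v)$. The real and imaginary parts of $G_\chi(1)$ have density $g(u)=(\pi v)^{-1/2}e^{-u^2/v}$. Define
\[
M_\chi=|b_\chi|^\alpha e^{-\alpha^2L/4},\qquad a_\chi=\log|b_\chi|-\frac{\alpha L}2,\qquad x_d=w\log d-\frac{\alpha\ell}4,\qquad\omega_\chi=\frac{g(x_d)}d .
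\]
Given $\X$, the terms $t_\chi$ are independent. We have $\log|t_\chi(1)|=x$ exactly when
\begin{equation}\label{tilt}
\Rea G_\chi(1)=\alpha v/2+x_d+x-a_\chi .
\end{equation}
Since $g(u)=e^{-\alpha u+\alpha^2v/4}g(u-\alpha v/2)$, the conditional intensity of the points $\log|t_\chi(1)|$ is
\begin{equation}\label{intens}
\Lambda(x)=e^{-\alpha x}\sum_\chi\frac{M_\chi}d\,g(x_d+x-a_\chi).
\end{equation}

For bounded $\beta>0$ we have $\E|b_\chi|^\beta\ll e^{\beta^2L/4}$. Taking $\beta=\alpha\pm L^{-1/2}$ gives
\begin{equation}\label{expmom}
\E\big[M_\chi e^{|a_\chi|/\sqrt L}\big]\ll1 .
\end{equation}
We also have the elementary bounds
\[
|g(u+a)-g(u)|\ll v^{-1/2}e^{-|u|/\sqrt v}\big(e^{|a|/\sqrt v}-1\big),\qquad\sup_x\sum_\chi\frac{e^{-|x_d+x|/\sqrt v}}{d\sqrt v}\ll1 .
\]
Put $I=\sum_\chi\omega_\chi M_\chi$. As $L=o(v)$, these estimates show that
\begin{equation}\label{window}
\E\Lambda(x)\ll e^{-\alpha x}\ \text{ for all }x,\qquad\E|e^{\alpha x}\Lambda(x)-I|\to0\ \text{ locally uniformly in }x .
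\end{equation}
They also show that, for bounded $x$, the terms with $|x_d|+|a_\chi|>v^{2/3}$ contribute $o(1)$ to $\E\Lambda(x)$.

Let $I_0$ be the part of $I$ coming from basic characters with $|x_d|\le\sqrt v$. The next lemma is proved in Section \ref{sec:avg}.

\begin{lemma}\label{LLN}
There is an integrable function $V$ of $\X$ such that $I\to\alpha V$ in $L^1$ as $\delta\to0$. Moreover $\Pb(I_0<x)\ll_Ax^c+\ell^{-A}$ for $x>0$. In particular $V>0$ almost surely.
\end{lemma}

\subsection{Proof of Proposition \ref{model}.}
The term $\delta^{\alpha/4}C$ has $L^2$ norm $O(\delta^{\alpha/4})$. Cauchy's estimate on $|s-\hf|\le1/\log y_1$ gives $\E|b_\chi(z)-b_\chi|^2\le\delta^{2-o(1)}$. Since $\alpha\le1$, replacing $b_\chi(z)$ by $b_\chi$ changes $U^*(z)$ by a variable whose moment of order $\alpha$ is $\delta^{\alpha-o(1)}$. We make this replacement, which does nothing at $z=1$.

Write $G_\chi(z)=\kappa(z)G_\chi(1)+G^\circ_\chi(z)$, where $\kappa(z)=K(z,1)/v$ and $G_\chi^\circ$ is independent of $G_\chi(1)$. By (\ref{K}),
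\begin{equation}\label{marks}
v(\kappa(z)-1)\to\log\frac2{z+1},\qquad\E G^\circ_\chi(z)\overline{G^\circ_\chi(z')}\to\log\frac{(z+1)(\bar z'+1)}{2(z+\bar z')}.
\end{equation}
The last expression is the covariance of the Gaussian series in $W$.

\emph{Small terms.} For a large constant $C$, we have $|\Rea G_\chi(1)|\le Cv$ for all $\chi$ outside an event of probability $O(\delta)$. For $R>0$, let $\Sigma_R(z)$ be the sum of the $t_\chi(z)$ satisfying this inequality and $|t_\chi(1)|\le R$. Condition on $\X$ and $\Rea G_\chi(1)$. Such a term then has second moment $O(|t_\chi(1)|^2)$. Its mean is $O(e^{-v/4}|t_\chi(1)|)$, because $\E e^{i\kappa\Ima G_\chi(1)}=e^{-\kappa^2v/4}$. Using independence given $\X$, (\ref{window}) and $\sum_\chi\E|t_\chi(1)|^\alpha\ll\ell$, we get
\begin{equation}\label{small}
\E|\Sigma_R(z)|\ll R^{1-\alpha/2}+R^{1-\alpha}\ell e^{-v/4}.
\end{equation}

\emph{Large terms.} Given $\X$, consider the points
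\[
\big(\log|t_\chi(1)|,\ \arg t_\chi(1),\ (t_\chi(z_i)/t_\chi(1))_{i\le r}\big).
\]
They are independent, and each first coordinate has density $O(v^{-1/2})$. Restrict the first coordinate to a bounded set. By (\ref{tilt}), all but $o(1)$ of the expected mass has $\Rea G_\chi(1)=\alpha v/2+o(v)$. The independent variable $\Ima G_\chi(1)$ is $o(v)$ in probability and asymptotically uniform modulo $2\pi$. By (\ref{window}), (\ref{marks}) and Lemma \ref{LLN}, the conditional mean measure tends in probability to
\[
\alpha Ve^{-\alpha x}\,dx\otimes\frac{d\theta}{2\pi}\otimes\mathrm{Law}\big((W(z_i))_i\big).
\]
By (\ref{window}), no mass escapes to $x=+\infty$. The Poisson limit theorem for independent rare events shows that the terms with $|t_\chi(1)|>R$ converge in law to the terms of $V^{1/\alpha}\cS$ with $(V/\Gamma_j)^{1/\alpha}>R$. Letting $R\to0$ and using (\ref{small}) proves (i).

\emph{Tails.} For $R\ge1$, (\ref{window}) and (\ref{small}) give $\Pb(|U^*(1)|>R)\ll R^{-\alpha/2}+\delta$. This is the upper tail in (ii). Given $\X$ and all the moduli $|t_\chi(1)|$, the arguments of the terms are independent and have bounded densities. Using only the argument of the largest term, we get
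\begin{equation}\label{anti}
\Pb\big(|U^*(1)|<x\max_\chi|t_\chi(1)|\big)\ll x .
\end{equation}
So it suffices to bound the largest term from below.

Let $1\le u\le\ell^{1/4}$. By Lemma \ref{LLN} and (\ref{expmom}), outside probability $O_A(e^{-cu}+\ell^{-A})$ we have $I_0\ge e^{-u}$ and $\sum\omega_\chi M_\chi e^{|a_\chi|/\sqrt v}\le e^u$. The characters with $|a_\chi|\le3u\sqrt v$ then contribute at least $e^{-u}/2$ to $I_0$. By (\ref{intens}),
\[
\Lambda(x)\ge\hf e^{-\alpha x-25u^2-u}\qquad(|x|\le u\sqrt v).
\]
The conditional probability that every $\log|t_\chi(1)|$ is below $-30wu^2$ is thus at most $\exp(-\hf e^{3u^2})$. With (\ref{anti}) and monotonicity, we get $\Pb(\log|U^*(1)|<-u)\ll_Ae^{-c\sqrt u}+\ell^{-A}$ for all $u\ge1$. This proves (ii).

Finally, take the basic character with $d=1$. By (\ref{B1}), (\ref{B2}) and sub-Gaussian bounds for the logarithms of its other factors, $\Pb(|t_\chi(1)|<\delta^{A_0-4})\ll\delta^2$ once $A_0$ is large in terms of $Q$. Now (\ref{anti}) gives (iii). \qed

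\subsection{Averaging over the conductor.}\label{sec:avg}
We prove Lemma \ref{LLN}, with $s=\hf+\delta$. The weights $\omega_\chi$ have bounded total mass, and those with $d\le\delta^{-\alpha^2/8}$ have mass $O(\delta^c)$.

Let $\varphi$ be bounded by $1$ and have period $q$. Its sum over the squarefree $d\le x$ coprime to $N$ is $\bar\varphi x+O(q\sqrt x)$ for some constant $\bar\varphi$. Partial summation gives, for each $\psi$,
\begin{equation}\label{equi}
\sum_d\omega_\chi\varphi(d)=\alpha\bar\varphi+O(q\delta^c).
\end{equation}
The same holds for the range $|x_d|\le\sqrt v$, with another positive constant in place of $\alpha$. In particular, if $k$ is coprime to $N$ and not a square, then $\sum\omega_\chi\chi(k)\ll k\delta^c$, whether the sum is over all $\chi$ or over those occurring in $I_0$.

Fix $A$, let $N<P\le\ell^A$, and put $R(\chi,\chi')=\sum_{P<p\le y_1}\chi\chi'(p)p^{-2s}$. We first show that
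\begin{equation}\label{pairs}
\sum_{\chi,\chi'}\omega_\chi\omega_{\chi'}\big(e^{|R(\chi,\chi')|}-1\big)\ll_AP^{-1/2}.
\end{equation}
Split $R=R_1+R_2$ according as $p\le\ell^{A'}$ or not, where $A'$ is large in terms of $A$.

For $R_2$, let $q=(4ND)^2$, take a block $Z<p\le\min(2Z,y_1)$ with $Z\ge\ell^{A'}$, and set $j=\lceil2\log q/\log Z\rceil$. By the large sieve, the sum of $|\sum_p\xi(p)p^{-2s}|^{2j}$ over primitive $\xi$ of conductor at most $q$ is $O((2j)^j)$. The number of $\xi$ for which the block exceeds $\ell^{-A}(\log Z)^{-2}$ is therefore $O((2j\ell^{2A}\log^4Z)^j)$. This is $\delta^{-o(1)}$ if $j=1$, and $O(q^{4(2A+6)/A'})$ otherwise. There are $\delta^{-o(1)}$ blocks, and passing from $\chi\chi'$ to its primitive character changes $R_2$ by $O(\ell^{1-A'})$.

For each $\chi$, we thus have $R_2\ll\ell^{-A}$ for all but $\delta^{-\alpha^2/16}$ characters $\chi'$. The exceptions have $\omega$-mass $O(\delta^c)$. They may be ignored, since $e^{|R|}\ll\log y_1=\delta^{-o(1)}$.

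For $R_1$, expand an even power $j\le\sqrt\ell$ and separate squares from non-squares. The remark after (\ref{equi}) gives
\[
\sum_{\chi'}\omega_{\chi'}R_1^j\ll(j/P)^{j/2}+\delta^c .
\]
Odd absolute moments follow by Cauchy--Schwarz. As $|R_1|\le\log\ell$, the terms of higher order in the exponential series are $O_A(\ell^{-A})$. This proves (\ref{pairs}).

Let $I_P$ and $I_{0,P}$ be obtained from $I$ and $I_0$ by replacing $M_\chi$ with
\[
M_{\chi,P}=\nu_\chi|B_\chi^{\le P}(s;\X)|^\alpha\prod_{p\le P}\Big|1-\frac{\chi(p)\X(p)}{p^s}\Big|^{-\alpha},\qquad
\nu_\chi=e^{-\alpha^2L/4}\prod_{P<p\le y_1}\E\Big|1-\frac{\chi(p)\X(p)}{p^s}\Big|^{-\alpha}.
\]
Truncating $B_\chi$ costs $O(P^{-\alpha/4})$ in $L^1$. Divide the products over $P<p\le y_1$ for $\chi$ and $\chi'$ by their means. The product of the two results has expectation $\exp(\frac{\alpha^2}2R(\chi,\chi')+O(P^{-1/2}))$. Also $\E M_{\chi,P}^2\ll(\log P)^C$. Computing the variance with (\ref{pairs}), we get
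\begin{equation}\label{IP}
\E|I-I_P|+\E|I_0-I_{0,P}|\ll_AP^{-\alpha/5}.
\end{equation}

By Mertens' theorem,
\[
\nu_\chi=(2e^{\gamma_0}\log P)^{-\alpha^2/4}\exp\Big(O\Big(\frac1{\log P}+\sum_{p\mid d,\ p>P}\frac1p\Big)+o(1)\Big),
\]
and the sum over $p\mid d$ has $\omega$-average $O(1/P)$. Taking $D=\infty$ in the definitions of $\chi$ and $B_\chi$, set
\begin{equation}\label{defV}
V_P=(2e^{\gamma_0}\log P)^{-\alpha^2/4}\lim_{x\to\infty}\frac1x\sum_{\chi:\,d\le x}|B_\chi^{\le P}(\hf;\X)|^\alpha\prod_{p\le P}\Big|1-\frac{\chi(p)\X(p)}{\sqrt p}\Big|^{-\alpha},\qquad V=\lim_{P\to\infty}V_P .
\end{equation}
The summand is periodic in $d$. For fixed $P$, (\ref{equi}) and (\ref{IP}) give $\limsup_{\delta\to0}\E|I-\alpha V_P|\ll1/\log P$. So $(V_P)$ is Cauchy in $L^1$, its limit $V$ exists, and $I\to\alpha V$.

For the lower bound, apply the inequality of arithmetic and geometric means to $I_{0,P}$. The weighted average of each $\chi(p)$ with $p\le P$ is $O(\delta^c)$, so
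\[
I_{0,P}\gg(\log P)^{-C}\min_{\chi\text{ basic}}|B^{\le P}_\chi(s;\X)|^\alpha .
\]
Let $x$ be small and at least a fixed negative power of $\ell$, and take $P=x^{-10w}$. By (\ref{B1}) and (\ref{B2}), the minimum is $\gg x^{1/2}$ outside probability $O(x^c)$, and then $I_{0,P}\ge2x$. By (\ref{IP}), $\Pb(|I_0-I_{0,P}|>x)\ll x$. Smaller $x$ follow by monotonicity. \qed

\section{Zeros and values on the line}\label{sec:zeros}

We write $\rho=\beta+i\gamma$ for the zeros of $H$. Littlewood's lemma states that, for $\hf\le\sigma\le1$,
\begin{equation}\label{little}
\frac{2\pi}T\sum_{\beta>\sigma,\ T<\gamma\le2T}(\beta-\sigma)=\E\log|H(\sigma+i\tau)|+O(1).
\end{equation}

\subsection{Excluding clusters of zeros.}
We prove Corollary \ref{count}. Consider the zeros in the strip $\delta<\beta-\hf\le2\delta$, and let $\nu(t)$ be the number of them with $|\gamma-t|\le\delta$. By Corollary \ref{local}, $\nu(\tau)$ converges in law to a variable of mean $\alpha/(8\pi)$. We must show that the means converge.

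Jensen's formula on the circle $|z-3|=\frac52$ bounds $\nu(\tau)$ by a constant times the sum of $\log^-|U_T(3)|$ and the mean of $\log^+|U_T|$ on that circle. By (\ref{up}) and (\ref{low}),
\begin{equation}\label{UI}
\Pb(\nu(\tau)>u)\ll u^{-2}\qquad(1\le u\le3\ell^{10}).
\end{equation}

Larger clusters are detected further from the line. Put $\sigma_1=\hf+\frac\delta2$ and $\tilde H(s)=H(s)\frac{s-1}{s+1}$. Let $J_\eta(t)$ be the Poisson integral of $\log^+|\tilde H(\sigma_1+i\,\cdot)|$ at the point $s=\sigma_1+\eta+it$. As $\tilde H$ has polynomial growth, the Poisson--Jensen formula gives
\[
\sum_{\beta>\sigma_1}\frac12\log\Big(1+\frac{4\eta(\beta-\sigma_1)}{|s-\rho|^2}\Big)\le J_\eta(t)-\log|\tilde H(s)| .
\]
Suppose that an interval of length $\eta\ge\delta$ contains the ordinates of $m$ zeros of the strip. Then for every $t$ in that interval,
\begin{equation}\label{PJ}
m\delta/\eta\ll J_\eta(t)+\log^-|\tilde H(\sigma_1+\eta+it)| .
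\end{equation}
By convexity, $e^{2J_\eta}$ is at most the Poisson integral of $1+|\tilde H|^2$. Lemma \ref{meansq}, applied at every height, gives $\E e^{2J_\eta(\tau)}\ll1/\delta$ for bounded $\eta$.

Cut $[T,2T]$ into nested dyadic intervals of lengths $\delta,2\delta,\dots,\eta_0$. Here $\eta_0\asymp1$ is so large that $|\tilde H|\gg1$ on $\Rea s=\sigma_1+\eta_0$. The incomplete interval at the end contains $O(\log T)$ ordinates. By (\ref{PJ}), the intervals of length $\eta_0$ with more than $\ell^2/\delta$ ordinates contain $o(T)$ ordinates in all. We discard them.

In what remains, call an interval of length $\eta$ \emph{crowded} if it contains more than $\ell^{10}\eta/\delta$ ordinates. This forces $\eta\le\ell^{-8}$. Apply (\ref{PJ}), and (\ref{floor}) with $\eta+\delta/2$ in place of $\delta$. The crowded intervals of length $\eta$ then have total length
\[
\ll T\big(e^{-\ell}+\eta^2+(\log\log T)^{-16}\big)\ll T\ell^{-16}.
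\]
A maximal crowded interval contains at most $2\ell^{10}\eta/\delta$ ordinates, since its parent is not crowded. There are $O(\ell)$ lengths, so the crowded intervals contain $O(T\ell^{-5}/\delta)$ ordinates in all.

Deleting all these zeros changes $\E\nu(\tau)$ by $o(1)$, and leaves a count that is at most $\min(\nu(\tau),3\ell^{10})$. This is uniformly integrable by (\ref{UI}). Hence $\E\nu(\tau)\to\alpha/(8\pi)$, and the strip contains $(1+o(1))\alpha T/(16\pi\delta)$ zeros with $T<\gamma\le2T$.

This holds for every admissible $\delta(T)$, so it holds uniformly with $2^j\delta\le\sqrt\delta$ in place of $\delta$. By (\ref{little}) and Lemma \ref{meansq}, there are $O(T\ell/\sqrt\delta)$ zeros with $\beta>\hf+\sqrt\delta$. Summing over $j$ gives $(1+o(1))\alpha T/(8\pi\delta)$, which is Corollary \ref{count}. \qed

\subsection{Reaching the line.}
For Corollary \ref{line} we need one more bound, uniform in the modulus.

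\begin{lemma}\label{frac}
If $\xi$ is a primitive real character of modulus at most $\sqrt T$, then $\E|L(\hf+i\tau,\xi)|^\alpha\ll(\log T)^{\alpha^2/4}$.
\end{lemma}

\begin{proof}
Write $L=L(\cdot,\xi)$ and $m=2w$, so that $\alpha m=2$. Let $S$ be the Dirichlet series of $L^{1/m}$ truncated at $T$. The coefficients of $R=L-S^m$ are bounded by $1$ and vanish up to $T$. Set
\[
[f]_\sigma=\frac1T\int_{\Rea s=\sigma}\Big|f(s)\,\frac{s-1}{s+1}\,e^{s^2/T^2}\Big|^\alpha|ds| .
\]
For $f=L$ or $R$, Gabriel's convexity theorem (see \cite{HB}) says that $\log[f]_\sigma$ is convex on $[\frac14,2]$. The mean value theorem gives $[R]_2\ll T^{-3\alpha/2}$, and $[S^m]_\sigma\ll\Lambda:=(\log T)^{\alpha^2/4}$ for $\hf\le\sigma\le2$.

Put $J=[L]_{1/2}$ and $\eta=b/\log T$, with $b$ fixed. Since $\alpha\le1$, we have $[R]_{1/2}\ll J+\Lambda$. Convexity for $R$ then gives
\[
[L]_{1/2+\eta}\ll\Lambda+e^{-\alpha b}(J+\Lambda).
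\]
The functional equation gives $[L]_{1/2-\eta}\ll e^{3\alpha b/2}[L]_{1/2+\eta}+1$. Convexity for $L$ now yields
\[
J\ll e^{3\alpha b/4}\Lambda+e^{-\alpha b/4}J .
\]
For large $T$ the implied constant does not depend on $b$. Choosing $b$ large proves the lemma.
\end{proof}

\begin{proof}[Proof of Corollary \ref{line}]
Apply Lemma \ref{meansq} with $\sigma=\hf$, $P=1$ and $D=(\log T)^4$. Since $\alpha\le1$ and $\alpha w=1$, (\ref{FD}) and Lemma \ref{frac} give
\[
\E|H(\hf+i\tau)|^\alpha\ll(\log T)^{\alpha^2/4}\log\log T .
\]
Put $Z(t)=\log|H(\hf+it)|-\frac\alpha4\log\log T$. By Jensen's inequality, $\E Z^+(\tau)\ll\log\log\log T$.

In the other direction, integrate Corollary \ref{count} over $(\log T)^{-1+\eps}\le\delta\le(\log T)^{-\eps}$, insert the result in (\ref{little}) with $\sigma=\hf$, and let $\eps\to0$. This gives $\E Z(\tau)\ge-o(\log\log T)$. Therefore $\E|Z(\tau)|=o(\log\log T)$, which is the first statement.

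For $\hf\le\sigma\le2$, majorize $\log|\tilde H(\sigma+it)|$ by the Poisson integral of its values on $\Rea s=\hf$. For $t\in[T,2T]$, it follows that $\log|H(\sigma+it)|-\frac\alpha4\log\log T$ is at most $O(1)$ plus the Hardy--Littlewood maximal function of $Z^+\mathbf 1_{[T/2,3T]}$ at $t$. By the weak $(1,1)$ inequality, this is $o(\log\log T)$ in probability. As $H$ is bounded for $\sigma\ge2$, the second statement follows from the first.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BBM} G. Ben Arous, L. Bogachev and S. Molchanov, \emph{Limit theorems for sums of random exponentials}, Probab. Theory Related Fields 132 (2005).
\bibitem{BH} E. Bombieri and D. Hejhal, \emph{On the distribution of zeros of linear combinations of Euler products}, Duke Math. J. 80 (1995).
\bibitem{Bou} P. Bourgade, \emph{Mesoscopic fluctuations of the zeta zeros}, Probab. Theory Related Fields 148 (2010).
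\bibitem{GH} D. Goldfeld and J. Hoffstein, \emph{Eisenstein series of $\frac12$-integral weight and the mean value of real Dirichlet $L$-series}, Invent. Math. 80 (1985).
\bibitem{GKM} P. Gopalan, D. Kane and R. Meka, \emph{Pseudorandomness via the discrete Fourier transform}, SIAM J. Comput. 47 (2018).
\bibitem{HB} D. R. Heath-Brown, \emph{Fractional moments of the Riemann zeta-function}, J. London Math. Soc. 24 (1981).
\bibitem{Hej} D. Hejhal, \emph{On a result of Selberg concerning zeros of linear combinations of $L$-functions}, Int. Math. Res. Not. (2000).
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.
\bibitem{KK} Z. Kabluchko and A. Klimovsky, \emph{Complex random energy model: zeros and fluctuations}, arXiv:1201.5098.
\bibitem{LL} Y. Lamzouri and Y. Lee, \emph{The number of zeros of linear combinations of $L$-functions near the critical line}, J. Anal. Math. (2024).
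\bibitem{LWZ} R. LePage, M. Woodroofe and J. Zinn, \emph{Convergence to a stable distribution via order statistics}, Ann. Probab. 9 (1981).
\bibitem{Mul} W. M\"uller, \emph{The mean square of Dirichlet series associated with automorphic forms}, Monatsh. Math. 113 (1992).
\bibitem{NN} J. Najnudel and A. Nikeghbali, \emph{Cauchy laws for zeta logarithmic derivatives and stationary Stieltjes transforms}, arXiv:2609.15862.
\bibitem{Sel46} A. Selberg, \emph{Contributions to the theory of the Riemann zeta-function}, Arch. Math. Naturvid. 48 (1946).
\bibitem{Sel92} A. Selberg, \emph{Old and new conjectures and results about a class of Dirichlet series}, Proceedings of the Amalfi Conference on Analytic Number Theory, 1992.
\bibitem{Sie} C. L. Siegel, \emph{\"Uber die analytische Theorie der quadratischen Formen}, Ann. of Math. 36 (1935).
\bibitem{Sod} A. S\"odergren, \emph{On the value distribution and moments of the Epstein zeta function to the right of the critical strip}, J. Number Theory 131 (2011).
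\bibitem{Ste} J. Steuding, \emph{On the zero-distribution of Epstein zeta-functions}, Math. Ann. 333 (2005).
\bibitem{Vas} L. Vassaux, \emph{Brownian behaviour of the Riemann zeta function around the critical line}, arXiv preprint, 2025.
\end{thebibliography}

\end{document}
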